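\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\MinVol}{\mathrm{MinVol}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Free circle actions and vanishing of minimal volume\\
{\large -- Degree one maps and smooth structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed manifold of large dimension with torsion-free homology
and zero Euler characteristic has zero minimal volume as soon as it receives a
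tangential map of degree one from a manifold with a free circle action. In
particular, under the same conditions on dimension and homology, the minimal
volume vanishes on the whole tangential homotopy type of a manifold with a
free circle action. This is false in dimension four. The fundamental group and
the parity of the dimension are arbitrary. The main step is a surgery theorem
for polarized $\mathcal T$-structures along submanifolds which need not be
invariant.
\end{abstract}

\section{Introduction}

This paper is about the dependence of collapsing on the smooth structure. The
minimal volume $\MinVol(M)$ of a closed manifold $M$ is the infimum of the
volumes of the Riemannian metrics with sectional curvature in $[-1,1]$
\cite{G}. It vanishes if $M$ has a free circle action. More generally,
J.~Cheeger and M.~Gromov showed that it vanishes if $M$ has a polarized
$\mathcal T$-structure, which is a compatible family of locally free torus
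actions on the members of an open covering \cite{CG}.

A change of the smooth structure can destroy all circle actions, and one may
ask whether it also destroys the collapse. L.~Bessi\`eres proved that the value
of the minimal volume depends on the smooth structure \cite{Be}. G.~Paternain
and J.~Petean observed that among simply connected $4$-manifolds the existence
of an $\mathcal F$-structure depends on it, and asked whether this is special
to dimension four \cite[Section 1]{PP}. D.~Kotschick found that even the
collapse given by a free circle action can be lost \cite{Ko}. The manifold
$k(S^2\times S^2)\#(k+1)(S^1\times S^3)$ has such an action, and for large odd
$k$ it is homeomorphic to manifolds of positive minimal volume. These manifolds
have torsion-free homology and stably trivial tangent bundles.

In higher dimensions, O.~Baues and W.~Tuschmann proved that irreducible fake
tori have positive minimal volume when a bound on the diameter is imposed
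\cite{BT}. A preprint of R.~Torres announces the computation of the minimal
volume for the manifolds homeomorphic to flat ones \cite{T}. Connected sums of
manifolds with $\mathcal T$-structures, and some surgeries adapted to the
structure, were studied by T.~Soma \cite{So} and by Paternain and Petean
\cite{PP}.

Here we show that there are no examples of Kotschick's kind in large
dimensions. If $N$ has a free circle action and torsion-free homology, then
every manifold tangentially homotopy equivalent to $N$ has a polarized
$\mathcal T$-structure. In fact a tangential map of degree one is enough. We
do not answer the question of Paternain and Petean for arbitrary
$\mathcal F$-structures. The limits of the result are listed in Section 7.

The plan is the one used by Gromov and Lawson for positive scalar curvature
\cite{GL}. We first put the structure on some manifold bordant to $M$, and
then carry it to $M$ by surgery. The difficulty is that a sphere on which we
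must do surgery is not invariant, and crosses the regions of many different
circles. We deal with it by adding new circles, and we have to keep their
number small compared with the dimension $n$.

The proof rests on the following observations.
\begin{enumerate}
\item The locus where a generic map of complex vector bundles degenerates is
surrounded by $O(\sqrt n)$ commuting circle actions.
\item Near a framed submanifold of large codimension, a rotation of normal
directions can be made to commute with the given circles. It can then take
their place.
\item Surgery multiplied by $S^{2l-1}$ preserves the Hopf action, and it
raises connectivity by $2l$ in one step.
\item When the Euler characteristic is zero, the remaining handles can be
combined into round handles.
\end{enumerate}

Sections 2, 3 and 4 contain three formulations of the result, in terms of
degree one maps, complex bordism and circle atlases. Each is deduced from the
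next. The last one is proved in Section 5. Section 6 gives examples and
Section 7 gives comments. A lemma on cut-off functions is proved in the
appendix.

\section{Homotopical formulation}

Manifolds are smooth, and corners are rounded when necessary.

\begin{definition}
A map $h:N\to M$ between closed oriented $n$-manifolds is {\it tangential} if
$TN$ and $h^*TM$ are stably isomorphic as oriented vector bundles.
\end{definition}

Our main result is the following.

\begin{theorem}\label{homotopical}
There is an integer $n_0$ with the following property. Let $M$ be a closed
connected oriented manifold of dimension $n\geq n_0$, and assume:
\begin{enumerate}
\item $H_*(M;\Z)$ is torsion-free and $\chi(M)=0$.
\item There is a tangential map $N\to M$ of degree one from a closed oriented
manifold $N$ with a free circle action.
\end{enumerate}
Then $M$ has a polarized $\mathcal T$-structure. In particular
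$\MinVol(M)=0$.
\end{theorem}

A manifold with a free circle action has zero Euler characteristic, so we
obtain:

\begin{corollary}\label{invariance}
Let $N$ be a closed connected manifold of dimension $n\geq n_0$ with
torsion-free homology and a free circle action. Then every closed manifold
tangentially homotopy equivalent to $N$ has zero minimal volume.
\end{corollary}

\begin{remark}
The condition $\chi(M)=0$ is necessary by the Gauss--Bonnet theorem. Some
restriction on $n$ is necessary by \cite{Ko}.
\end{remark}

The hypothesis on homology is used only to verify a condition in complex
bordism, which we describe next.

\section{Formulation by complex bordism}

Let $M$ be a closed connected $n$-manifold.

\begin{definition}
An {\it $M$-structure} on a compact manifold $X$ is a map $h:X\to M$ with a
stable isomorphism $TX\cong h^*TM$. A {\it complex $M$-structure} consists of
a map $h$, a stable complex vector bundle $E$ over $X$, and a stable
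isomorphism $TX\cong h^*TM\oplus E$. We write $\Omega_n(M,TM)$ and
$\Omega_n^U(M,TM)$ for the corresponding bordism groups.
\end{definition}

The identity defines a class $[M]\in\Omega_n(M,TM)$, and taking $E$ trivial
defines a homomorphism $\Omega_n(M,TM)\to\Omega_n^U(M,TM)$. If $M^\nu$ is the
Thom spectrum of the stable normal bundle, taken of virtual rank zero, then the
two groups are $\pi_n(M^\nu)$ and $\pi_n(MU\wedge M^\nu)$.

\begin{theorem}\label{complex}
Suppose $n\geq n_0$ and $\chi(M)=0$. Let $N$ be a closed $n$-manifold with an
$M$-structure and a free circle action. If $[N]$ and $[M]$ have the same image
in $\Omega^U_n(M,TM)$, then $M$ has a polarized $\mathcal T$-structure.
\end{theorem}

The action is not required to preserve the $M$-structure.

\begin{proof}[Proof of Theorem~\ref{homotopical} assuming
Theorem~\ref{complex}]
The degree identifies $\pi_n(M^\nu)\otimes\Q$ with $H_n(M;\Q)=\Q$. Hence
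$[N]-[M]$ has finite order. The Atiyah--Hirzebruch spectral sequence for
$\pi_*(MU\wedge M^\nu)$ has the torsion-free $E^2$-term
$H_*(M;\Z)\otimes\pi_*MU$. Its differentials vanish rationally, so they
vanish. Thus $\Omega_n^U(M,TM)$ is torsion-free, and $[N]-[M]$ maps to zero.
\end{proof}

\section{Formulation by circle atlases}

We use a special kind of $\mathcal T$-structure, for which it is easy to count
circles.

\begin{definition}
A {\it circle system} of {\it size} $\rho$ on a compact manifold $Z$ is a
family $(f_\alpha,\xi_\alpha)_{\alpha=1}^\rho$ as follows.
\begin{enumerate}
\item $f_\alpha:Z\to[0,\infty)$ is smooth and vanishes near $\partial Z$.
\item $\xi_\alpha$ is a vector field which generates a circle action on
$U_\alpha=\{f_\alpha>0\}$. We call $(U_\alpha,\xi_\alpha)$ a {\it chart}.
\item $\xi_\alpha f_\beta=0$ on $U_\alpha$, and $[\xi_\alpha,\xi_\beta]=0$ on
$U_\alpha\cap U_\beta$.
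\end{enumerate}
For a set $I$ of indices, the torus $T^I$ then acts on
$U_I=\bigcap_{\alpha\in I}U_\alpha$. The system is {\it free} at $x$ if, for
$I=\{\alpha\mid x\in U_\alpha\}$, no $\xi_\alpha$ with $\alpha\in I$ vanishes
at $x$, and every element of $T^I$ which fixes $x$ is the identity near $x$.
A {\it circle atlas} on a closed manifold is a circle system which is free
everywhere and whose charts cover the manifold.
\end{definition}

Charts may be disconnected or empty. For a circle atlas the stabilizers of
$T^I$ on $U_I$ are locally constant, by the slice theorem. So a circle atlas is
a polarized $\mathcal T$-structure. It follows that $\MinVol(Z)=0$
\cite[Theorem 3.1]{CG}, and hence $\chi(Z)=0$. A free circle action is a circle
atlas of size one.

We can average over a circle system as in \cite{CG}. Given $c>0$, take a
cut-off function $\kappa$ which is $0$ near $0$ and $1$ on $[c,\infty)$. For a
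tensor $\tau$ let $\bar\tau^\alpha$ be its average over the $\alpha$-th circle.
The operations $\tau\mapsto\tau+\kappa(f_\alpha)(\bar\tau^\alpha-\tau)$ commute.
Their composite produces a tensor which is $\xi_\alpha$-invariant on
$\{f_\alpha>c\}$ for every $\alpha$. This applies to Riemannian metrics. It
also applies to Hermitian metrics and connections on a bundle to which the
actions have commuting lifts.

When we add a circle with short orbits, the old functions are only nearly
invariant. The next lemma, proved in the appendix, corrects this.

\begin{lemma}\label{correction}
Let $f_1,\dots,f_\rho\geq0$ be smooth functions on a compact manifold which
vanish near the boundary. Let $\xi_\alpha$ generate a circle action on an open
set $G_\alpha\supset\{f_\alpha>0\}$, and let these vector fields commute on the
overlaps. Suppose that every $f_\beta$ varies by at most $\delta>0$ on each
$\xi_\alpha$-orbit which meets $\{f_\alpha>0\}$. Then there is a circle system
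$(f'_\alpha,\xi_\alpha)$ with $\{f_\alpha'>0\}\subset\{f_\alpha>0\}$ and
$|f'_\alpha-f_\alpha|\leq C\delta$, where $C$ depends only on $\rho$.
\end{lemma}

The general form of our result is as follows.

\begin{theorem}\label{atlas}
Let $M$ be a closed connected manifold of dimension $n\geq n_0$ with
$\chi(M)=0$. Suppose that $[M]\in\Omega_n(M,TM)$ is represented by a manifold
with a circle atlas of size at most $2\sqrt n$. Then $M$ has a circle atlas.
\end{theorem}

The passage from complex bordism to this statement is made by the next lemma.

\begin{lemma}\label{determinant}
Let $W$ be a compact $(n+1)$-manifold and $E$ a complex vector bundle over $W$
which is trivialized near $\partial W$. Then the trivialization extends over a
compact submanifold $W_0\subset W$ of codimension zero with
$\partial W_0=\partial W\sqcup L$, where $L$ has a circle atlas of size at most
$\sqrt{(n+1)/2}$.
\end{lemma}

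\begin{proof}
Let $F$ be the trivial bundle of the same rank as $E$. Extend the
trivialization to a homomorphism $s:F\to E$ which is transverse to the
stratification by rank. The set $S_r$ where $\dim\ker s=r$ is a submanifold of
codimension $2r^2$, and $\Sigma_r=\bigcup_{q\geq r}S_q$ is compact. By
descending induction on $r\geq1$ we construct a circle system $(f_q,\xi_q)$ on
$W$, indexed by $r\leq q\leq\sqrt{(n+1)/2}$, with the following properties.
\begin{enumerate}
\item The charts cover $\Sigma_r$.
\item The actions have commuting lifts to $F$ and $E$ which preserve $s$.
\item The system is free outside $\Sigma_r$.
\end{enumerate}
We start with the empty system. Suppose that the system for $r+1$ is given.
Choose $c_0>0$ such that $f=\sum f_q\geq c_0$ on $\Sigma_{r+1}$. Let $u\geq0$ be
a function of $f|_{S_r}$ which is $1$ for $f\leq c_0/4$ and $0$ for
$f\geq c_0/2$. It has compact support in $S_r$. Take $c>0$ so small that the
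sets $\{f_q>2c\}$ cover $\{f\geq c_0/4\}$. Choose a Riemannian metric on $W$,
and Hermitian metrics and connections on $F$ and $E$, which are
$\xi_q$-invariant on $\{f_q>c\}$.

Near $S_r$ let $F'\subset F$ and $E'\subset E$ be the spectral subbundles of
$s^*s$ and $ss^*$ for the $r$ smallest eigenvalues. Let $F''$ and $E''$ be their
orthogonal complements. Then $s$ is the sum of an isomorphism $F''\cong E''$ and
a section $s'$ of $\Hom(F',E')$ which vanishes transversally along $S_r$. Let
$\pi$ be the projection to $S_r$ along normal geodesics. Parallel transport
along these geodesics identifies $F'$, $F''$ and $E'$ with pullbacks by $\pi$.
Near the support of $u$, the map
$$
x\longmapsto (y,v)=(\pi(x),s'(x))\in\Hom(F',E')|_{S_r}
$$
is a diffeomorphism onto an open set. In these coordinates
$s=v\oplus\mathrm{id}$.

Let $\xi_r$ generate the scalar multiplication on $v$. Lift it by scalars on
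$E'$ and trivially on the other summands. The lift preserves $s$. Put
$f_r=u(y)\beta(|v|/\epsilon)$, where $\beta\geq0$ has compact support and equals
$1$ near $0$. Compose each old $f_q$ with a cut-off function, so that its chart
becomes $\{f_q>2c\}$.

For small $\epsilon$, a fiber of the tube which meets $\{f_q>2c\}$ lies in
$\{f_q>c\}$. There the whole construction is $\xi_q$-equivariant. So the old
circles preserve $f_r$ and commute with $\xi_r$, and so do the lifts. The old
functions vary by $O(\epsilon)$ on the new orbits. Lemma~\ref{correction} now
gives a system with properties 1 and 2.

Property 3 has to be checked only at a point $x=(y,v)$ of the new chart with
$v\neq0$. Suppose that $(t,t')$ fixes $x$, where $t$ lies in the torus of the old
charts through $x$ and $t'$ lies in the new circle. Then $t$ fixes
$y\notin\Sigma_{r+1}$, so it is the identity near $y$. It commutes with the
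normal exponential map, so it is also the identity near $x$. Hence $t'$ fixes
$v$, and $t'$ is trivial. This completes the induction.

For $r=1$, take a regular value $\epsilon>0$ of $f=\sum f_q$ such that
$f>\epsilon$ on $\Sigma_1$. Put $W_0=\{f\leq\epsilon\}$ and $L=\{f=\epsilon\}$.
Then $s$ is invertible on $W_0$, and the system restricts to an atlas on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex} assuming Theorem~\ref{atlas}]
There is a bordism $W$ from $N$ to $M$ with a complex $M$-structure whose bundle
$E$ is trivialized near the boundary. The manifold $W_0$ of
Lemma~\ref{determinant} has an $M$-structure which extends the given ones. Hence
$N\sqcup L$ represents $[M]$, and it has a circle atlas of size at most
$2\sqrt n$.
\end{proof}

\section{Surgery}

In this section $n\geq100$. For $l\geq1$ and $c\geq2l$ we write
$$
D^c=D^{2l}\times D^{c-2l}\subset\C^l\times\R^{c-2l},\qquad
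A=\{(z,y)\in D^c\mid |z|\geq1/2\}=S^{2l-1}\times B,
$$
where $B=[1/2,1]\times D^{c-2l}$. The circle acts freely on $A$ by scalar
multiplication on $z$. We call this the Hopf action.

\subsection{Isolation lemma}

The proof of the following lemma is postponed to Subsection~\ref{proofiso}.

\begin{lemma}\label{isolation}
Let $Z$ be a closed $n$-manifold with a circle atlas of size $\rho\leq n/10$. Let
$P$ be a compact manifold built from handles of index at most $n/2+2$. Let
$P\times D^c\subset Z$ be an embedding of codimension zero, where
$c\geq\rho+4l+5$. Then $Z$ has a circle atlas of size $\rho+14$ in which only one
chart meets $P\times A$, and the circle of this chart acts on $P\times A$ by the
Hopf action.
\end{lemma}

In this situation we may replace $P\times A=S^{2l-1}\times(P\times B)$ by
$S^{2l-1}\times X$, for any compact manifold $X$ with the same boundary as
$P\times B$. The resulting manifold has a circle atlas of size $\rho+14$. Indeed,
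we extend the distinguished circle by the Hopf action, its function by a
positive invariant function, and the other functions by zero.

\subsection{Below the middle dimension}

\begin{lemma}\label{block}
Let $Z$ be a closed $n$-manifold with an $M$-structure and a circle atlas of size
$\rho\leq n/10$. Suppose that $Z\to M$ is $b$-connected, where $b\geq0$. Put
$a=b+2l$, and assume $n-2a-2\geq\rho+4l+5$. Then there is a bordism $W_1$ with an
$M$-structure from $Z$ to a manifold $Z'$ such that $\chi(W_1)=0$, the map
$Z'\to M$ is $a$-connected, and $Z'$ has a circle atlas of size $\rho+14$.
\end{lemma}

\begin{proof}
We use the following standard fact twice. Let $Y$ be a submanifold of dimension
at least $2a+1$ in $Y'$, with trivialized normal bundle, and let the inclusion be
$a$-connected. Then every framed sphere of dimension less than $a$ in $Y'$ is
isotopic to the stabilization of a framed sphere in the interior of $Y$. Indeed,
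general position moves the sphere into $Y$. Its framing comes from $Y$ because
its codimension in $Y$ exceeds its dimension.

Put $c=n-2a-2$, and take a handle decomposition of $Z$. We apply the fact to
$\partial P'\subset\partial(P'\times D^c)$ for the successive handlebodies $P'$.
This shows that the handles of index at most $a$ form a submanifold
$P\times D^c$, where $P$ has dimension $2a+2$ and handles of the same indices.
The inclusion $P\to Z$ is $a$-connected.

By surgery below the middle dimension \cite[Theorem 1.2]{W1}, we can attach
handles of index $b+1,\dots,a$ to $Z\times[0,1]$ and obtain a bordism $W$ with an
$M$-structure such that $W\to M$ is $a$-connected. By the fact, these surgeries
can be done in $P$, one after another. The inclusion stays $a$-connected, since
the dual handles have index at least $a+3$. Thus
$$
W=(Z\times[0,1])\cup_{P\times D^c}(V\times D^c),
$$
where $V$ is obtained from $P\times[0,1]$ by attaching handles of index
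$b+1,\dots,a$. Define
$$
W_1=(Z\times[0,1])\cup_{P\times A}(V\times A)\subset W .
$$
It inherits an $M$-structure, and $\chi(W_1)=\chi(Z)=0$ because $\chi(A)=0$. Its
other end $Z'$ is obtained from $Z$ by replacing $P\times A$ with
$S^{2l-1}\times X$, where $X$ is the closure of the complement of $P\times B$ in
$\partial(V\times B)$. By Lemma~\ref{isolation}, $Z'$ has the required atlas.

Up to homotopy, $W$ is obtained from $W_1$ by attaching the cells of
$(V,P)\times(D^{2l},S^{2l-1})$. These have dimension at least $b+1+2l=a+1$.
Likewise $W_1$ is obtained from $Z'$ by attaching products of $S^{2l-1}$ with
cells of dimension at least $n-2l+2-a>a+1$. Hence $Z'\to M$ is $a$-connected.
\end{proof}

\subsection{Round surgery}

A {\it round surgery} replaces an embedded $S^1\times S^{j-1}\times D^{n-j}$ by
$S^1\times D^j\times S^{n-j-1}$. The first half of the next proof is the
fundamental lemma of D.~Asimov \cite{As}.

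\begin{lemma}\label{round}
Let $Z$ be a closed connected $n$-manifold with a circle atlas of size
$\rho\leq n/10$, and let $2\leq j\leq n/2+2$. Let $Z'$ be the result of surgery
on $g$ framed $(j-1)$-spheres and $g$ framed $j$-spheres in $Z$, all disjoint.
Then $Z'$ has a circle atlas of size $\rho+15$.
\end{lemma}

\begin{proof}
A round surgery is the surgery on $\{*\}\times S^{j-1}$ followed by the surgery
on a $j$-sphere. This $j$-sphere is made of the rest of $S^1\times S^{j-1}$ and
two parallel copies of the new $j$-disk.

Take one of the given $(j-1)$-spheres, and form its product with a small circle
through the center of its normal disk. For this $S^1\times S^{j-1}$ the
$j$-sphere just described is trivial. Indeed, it is isotopic to
$\partial(D^j\times\gamma)$ for an arc $\gamma$ in the belt sphere. Now take the
connected sum of $S^1\times S^{j-1}$ with one of the given $j$-spheres, along an
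arc in $Z$. Then the second surgery takes place on that $j$-sphere. Its framing
can be made the given one by changing the framing of $S^1\times S^{j-1}$ over a
disk. We do this for $g$ pairs of spheres, using disjoint arcs. Thus $Z'$ is the
result of round surgery on a framed submanifold $Q$ which consists of $g$ copies
of $S^1\times S^{j-1}$.

Apply Lemma~\ref{isolation} with $P=Q$ and $l=1$. Let $f$ be the function of the
chart which contains $Q\times A=Q\times S^1\times B$. Take disks
$B\supset B_1\supset B_2\supset B_3$, each in the interior of the preceding one.
With a cut-off function on $B$ we first make $f=1$ over $B_1$. Next we add a
chart whose circle rotates the $S^1$-factors of $Q$. Its function depends only
on the point of $B$, is supported in $B_1$, and is positive on $B_2$. Finally we
multiply $f$ by a function on $B$ which is $1$ outside $B_2$ and vanishes exactly
on $B_3$.

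This is a circle atlas of size $\rho+15$. Only the new chart meets
$Q\times(\mathrm{arc})\times B_3$, which is isotopic to the given framed
neighborhood of $Q$. We do the round surgery there. The new circle extends
freely over $S^1\times D^j\times S^{n-j-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{atlas}}

Let $Z$ be the given representative, and let $W$ be a bordism with an
$M$-structure from $Z$ to $M$. If $n$ and $\chi(W)$ are both odd, we remove an open
ball from $W$ and add its boundary to $Z$, with the Hopf action. So we may assume
that $\chi(W)$ is even when $n$ is odd, and that the atlas has size at most
$2\sqrt n+1$. Every atlas below has size at most $130\sqrt n$. We choose $n_0$ so
that this is at most $n/10$. For instance, $n_0=2\cdot10^6$ will do.

Put $l=\lceil\sqrt n\,\rceil$. Let $b$ be the largest multiple of $2l$ with
$2b\leq n-10\sqrt n-11$. Then $b\geq n/2-8\sqrt n$. We apply Lemma~\ref{block}
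$b/(2l)\leq\sqrt n/4$ times. The size stays at most $6\sqrt n$, so the hypothesis
of that lemma holds at each step. Adding the resulting bordisms to $W$ does not
change $\chi(W)$. Thus we may assume that $Z\to M$ is $b$-connected and that the
atlas has size at most $6\sqrt n$.

Put $m=\lfloor(n+1)/2\rfloor$. By surgery in the interior we make $W\to M$
$m$-connected. Then $(W,Z)$ is $b$-connected, $(W,M)$ is $(m-1)$-connected, and
both inclusions induce isomorphisms of fundamental groups. By trading handles
from both ends \cite{W2}, $W$ has a handle decomposition on $Z$ with indices in
$[b+1,n+1-m]$.

If $n$ is even, then $2\chi(W)=\chi(Z)+\chi(M)=0$. If $n$ is odd, then $\chi(W)$ is
still even. We make it zero by interior connected sums with $S^m\times S^m$ or
$S^{m-1}\times S^{m+1}$. In both cases we obtain a bordism from $Z$ to $M$ with
$\chi(W,Z)=0$ whose handles have indices in $[b+1,t]$, where
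$t=\lfloor n/2\rfloor+2$. From now on we forget the $M$-structure.

Suppose that the indices lie in $[j,t]$ with $j\leq t-2$, and that there are $g$
handles of index $j$. Introduce $g$ cancelling pairs of handles of index $j+1$
and $j+2$, in small disks of $Z$ away from the $j$-handles. Attach the
$j$-handles and the new $(j+1)$-handles first. By Lemma~\ref{round}, the new level
has a circle atlas whose size is larger by $15$. This level is connected. The
rest of the bordism has indices in $[j+1,t]$ and relative Euler characteristic
zero.

Repeating this, we reach a bordism with handles of index $t-1$ and $t$ only.
There is the same number $g$ of each. We apply the same step with $j=t-1$, and
choose the small disks away from the attaching regions of the $t$-handles as
well. There remain $g$ handles of index $t$ and $g$ handles of index $t+1$, attached
along disjoint spheres in a single level. One more application of
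Lemma~\ref{round} gives a circle atlas on $M$.

We have used Lemma~\ref{round} at most $8\sqrt n+2$ times. So all the sizes are at
most $6\sqrt n+15(8\sqrt n+2)\leq130\sqrt n$. \qed

\subsection{Proof of the isolation lemma}\label{proofiso}

By isotopy extension, we may change the embedding of $P\times D^c$ by an isotopy.
We identify $P$ with $P\times\{0\}$. Let $K$ be the union of the descending
manifolds of a Morse function which gives the handle decomposition of $P$. It is
a compact subset of the interior of $P$, and a finite union of submanifolds of
dimension at most $n/2+2$. The gradient flow carries $P$ into any neighborhood of
$K$.

\medskip\noindent
{\it Step 1. Thin overlaps.}
Multiply the $f_\alpha$ by generic positive constants. By Sard's theorem, for
each non-empty $I$ the set
$$
Z_I=\{x\in U_I\mid f_\alpha(x)=f_\beta(x)\text{ for all }\alpha,\beta\in I\}
$$
is then a submanifold of codimension $|I|-1$. Put $\mu=\max_\alpha f_\alpha$ and
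$$
J(x)=\{\alpha\mid f_\alpha(x)=\mu(x)\},\qquad O(x)=T^{J(x)}x,\qquad
\ft_x=T_xO(x).
$$
The sets $O(x)$ form a partition of $Z$, and $J(y)\subset J(x)$ for $y$ near $x$.
The union of the $\ft_x$ is closed in $TZ$.

For $0<\eta\leq1/2$, the sets $U_\alpha^\eta=\{f_\alpha>(1-\eta)\mu\}$ are the
charts of a circle atlas. Its functions are
$f_\alpha^\eta=\prod_\beta\psi(f_\alpha-(1-\eta)f_\beta)$, where $\psi\geq0$ is
smooth and is positive exactly on $(0,\infty)$. Fix a Riemannian metric which is
$\xi_\alpha$-invariant on $U^{1/2}_\alpha$ for every $\alpha$.

\medskip\noindent
{\it Step 2. The direction of $P$.}
This step is a form of the compression theorem \cite{RS}. We use Gromov's theorem
on directed embeddings \cite[Theorem 4.5.1]{EM}. Suppose that an open manifold is
embedded in $Z$ with positive codimension, and that its field of tangent planes is
homotopic, over the embedding, into an open subset of the Grassmann bundle of $Z$.
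Then the embedding is isotopic to one whose tangent planes lie in that subset.

The inner products with the $\xi_\alpha$, cut off where $f_\alpha$ is small, define
a homomorphism $\theta:TZ\to\R^\rho$ which is injective on every $\ft_x$. This is an
open condition on $\theta$. Since $\dim P<n-\rho$, we may perturb $\theta$ so that
it is surjective along $P$. For the same reason, any two surjections
$TZ|_P\to\R^\rho$ are homotopic through surjections. Hence $TP\oplus\R^{c-\rho}$ is
homotopic to $\ker\theta$, which meets each $\ft_x$ trivially. Here
$\R^{c-\rho}\subset\R^c$ is a coordinate subspace which contains $\C^l$. We apply
Gromov's theorem to a thin open thickening of $P$ in these directions. After an
isotopy we have
\begin{equation}\label{direct}
(T_xP\oplus\R^{c-\rho})\cap\ft_x=0\qquad(x\in P).
\end{equation}

Near $O(x)$ the torus $T^{J(x)}$ acts through a free action of a quotient torus. By
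\eqref{direct}, a neighborhood of $x$ in $P$ embeds in the orbit space of this
action. In particular:
\begin{equation}\label{once}
\text{a small neighborhood of $x$ in $P$ meets each $O(y)$ at most once.}
\end{equation}

\medskip\noindent
{\it Step 3. General position.}
A {\it pair} consists of two distinct points of $K$ in the same $O(x)$. A
{\it triple} consists of three. We perturb the embedding, keeping
\eqref{direct}, so that on the strata of $K^2$ and $K^3$, off the diagonals, it is
transverse to the action maps
$$
Z_I\times T^I\to Z^2,\qquad Z_I\times T^I\times T^I\to Z^3 .
$$
The first source has dimension $n+1$, and the second has dimension at most
$n+1+\rho$. Since $3(n/2+2)+(n+1+\rho)<3n$, there are no triples. The pairs lie in
the images of manifolds of dimension at most $2(n/2+2)+(n+1)-2n=5$. They form a
compact set by \eqref{once}.

The points which belong to a pair therefore form a compact set $K'\subset K$ with
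a continuous free involution $x\mapsto x'$. A generic smooth map
$e:P\to\R^6$ satisfies $e(x)\neq e(x')$ on $K'$. For small $\epsilon>0$ the twelve
compact sets
$$
\{x\in K'\mid\pm(e_i(x)-e_i(x'))\geq\epsilon\}
$$
cover $K'$, and none of them contains a pair. We enlarge them to small compact
neighborhoods in $K$, and add the complement of the union of their interiors. This
gives a covering of $K$ by compact sets $K_1,\dots,K_{13}$, none of which contains a
pair.

There is a smooth homomorphism $\Lambda:TZ|_P\to\R^{c-\rho}$ which is the identity
on $\R^{c-\rho}$ and vanishes on $T_xP+\ft_x$ for all $x$. Indeed, it exists near
each $x$ by \eqref{direct}, because the $\xi_\alpha$ with $\alpha\in J(x)$ span a
subbundle which contains the nearby $\ft_y$. The local choices are patched by a
partition of unity.

Put $\lambda_x=L(x)\Lambda_x$, where $L:P\to\Hom_\R(\R^{c-\rho},\C^l)$ is close to
the coordinate projection. We claim that for generic $L$
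\begin{equation}\label{joint}
(\lambda_x,\ \lambda_{tx}\circ dt):T_xZ\to\C^l\oplus\C^l
\quad\text{is onto for every pair $(x,tx)$, $t\in T^{J(x)}$.}
\end{equation}
Fix $L(tx)$. The second component is onto, and $\Lambda_x$ has rank at least
$c-\rho-2l$ on its kernel. So \eqref{joint} fails only for $L(x)$ in a set of
codimension at least $c-\rho-4l+1\geq6$. The pairs depend on at most five
parameters, and the claim follows.

\medskip\noindent
{\it Step 4. Separating the sheets.}
The space $\hat K=\{(x,z)\mid x\in K,\ z\in O(x)\}$ is compact. The map
$p(x,z)=z$ is locally injective by \eqref{once}, and it is at most two-to-one. It is
injective on the part $\hat K_i$ of $\hat K$ where $x\in K_i$.

We extend $p$ to a local diffeomorphism $p:\hat Z\to Z$ from a manifold
$\hat Z\supset\hat K$. To do so, take $\delta>0$ such that $p$ is injective on the
$3\delta$-balls of $\hat K$. Then take $\epsilon>0$ such that $d(k,k')\leq2\delta$
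and $d(p(k),p(k'))<2\epsilon$ imply $d(k,k')<\delta/2$. Define $\hat Z$ as the
quotient of $\{(k,z)\in\hat K\times Z\mid d(p(k),z)<\epsilon\}$ in which $(k,z)$ and
$(k',z)$ are identified when $d(k,k')<\delta$.

We pull back the metric and the $\xi_\alpha$ to $\hat Z$, and we shrink $\hat Z$
around $\hat K$ whenever convenient. An object on an open subset of $\hat Z$ is
called {\it invariant} if, for small $\eta$ and every $\alpha$, it is infinitesimally
preserved by $\xi_\alpha$ on $p^{-1}(U^\eta_\alpha)$.

For $x\in K$ put $\hat O(x)=\{x\}\times O(x)$. On a thin closed tube around
$\hat O(x)$ the torus $T^{J(x)}$ acts isometrically. For small $\eta$ this tube misses
$p^{-1}(U_\alpha^\eta)$ when $\alpha\notin J(x)$. So every $T^{J(x)}$-invariant
function on the tube is invariant. In particular this holds for functions of the
distance from $\hat O(x)$. By taking finite sums we see that every compact union of
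sets $\hat O(x)$ has invariant cut-off functions supported in arbitrarily small
neighborhoods.

The section $x\mapsto(x,x)$ of $p$ over $K$ extends to a section $\sigma$ over an open
neighborhood of $K$ in $Z$. Let $P_0$ be a small compact neighborhood of $K$ in $P$. By
\eqref{once}, $\sigma(P_0)$ meets each $\hat O(x)$ only at $\sigma(x)$. Near $x$ the
manifold $P$ embeds in the orbit space of $T^{J(x)}$, and $\lambda_x$ vanishes on
$T_xP+\ft_x$. So on a thin tube around $\hat O(x)$ there is an invariant
$\C^l$-valued function which vanishes on $\sigma(P_0)$ and has differential
$\lambda_x$ at $\sigma(x)$.

We patch finitely many of these functions by an invariant partition of unity. The
result is an invariant function
$$
\phi:\hat Z\to\C^l
$$
which vanishes on $\sigma(P_0)$ near $\sigma(K)$. If the tubes are thin, its
differential there is as close to $\lambda$ as we wish. By invariance, $\phi=0$ and
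$d\phi$ is onto on $\hat K$. By invariance and \eqref{joint}, the two differentials
at a double point of $p|_{\hat K}$ are jointly onto $\C^l\oplus\C^l$.

After shrinking $\hat Z$ we may therefore assume that $\phi$ is a submersion and that
$p$ is at most two-to-one. Moreover $p$ is injective on an open neighborhood
$\hat Z_i$ of each $\hat K_i$, and on the image $\hat Z_0$ of $\sigma$.

\medskip\noindent
{\it Step 5. The new circle.}
Put $Y=\phi^{-1}(0)$. On the open set of double points of $p$, let $\tau$ exchange
the two sheets, and put $\phi'=\phi\circ\tau$. Let $\Delta\subset\hat K$ be the
compact set of double points of $p|_{\hat K}$. It is a union of sets $\hat O(x)$. Near
$\Delta$ the set $Y_2=\{\phi=\phi'=0\}$ is a submanifold. If $\pi_2$ is the nearest
point projection to $Y_2$, then $(\pi_2,\phi,\phi')$ are coordinates near $\Delta$,
and $\pi_2$ commutes with $\tau$.

Using an invariant cut-off function, we change the metric of $\hat Z$ near $\Delta$
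into the product metric of $Y_2\times\C^l\times\C^l$. Let $\pi$ be the nearest point
projection to $Y$ for the new metric. Then $(\pi,\phi)$ identifies a neighborhood of
$\hat K$ with an open subset of $Y\times\C^l$. Let $w$ generate the scalar
multiplication on $\C^l$ in these coordinates.

A nearest point projection to an invariant submanifold, for an invariant metric,
commutes with the local flows once $\hat Z$ and $\eta$ are made smaller. Hence $\pi$
is equivariant and $w$ is invariant. Near $\Delta$ the field $w$ rotates $\phi$ and
fixes $(\pi_2,\phi')$, while $\tau_*w$ rotates $\phi'$ and fixes $(\pi_2,\phi)$. We
shrink $\hat Z$ so that all the double points of $p$ lie in this region. Thus:
\begin{equation}\label{sheets}
\begin{array}{l}
\text{where two sheets overlap, their rotations commute, and}\\
\text{the rotation of each sheet preserves the function $\phi$ of the other.}
\end{array}
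\end{equation}

\medskip\noindent
{\it Step 6. The new atlas.}
For $1\leq i\leq13$, choose an invariant function $u_i\geq0$ on $Y$ with compact
support in $\hat Z_i$ such that $u_i\geq2$ on $\hat K_i$. Choose also $u_0\geq0$, not
necessarily invariant, which equals $1$ near $\sigma(K)$ and has compact support in
$Y\cap\hat Z_0\cap\{\sum_{i\geq1}u_i>1\}$. Fix $\eta$ so small that it serves for all
the invariant objects chosen so far.

Let $\beta\geq0$ be supported in $[1/8,3]$ and equal to $1$ on $[1/4,2]$. Let
$\beta_0\geq0$ be supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. For small
$r>0$ put
$$
g_i=(u_i\circ\pi)\,\beta(|\phi|/r)\quad(1\leq i\leq 13),\qquad
g_0=(u_0\circ\pi)\,\beta_0(|\phi|/r).
$$
By the embedding $p|_{\hat Z_i}$ we regard $g_i$ as a function on $Z$. In the same
way $w$ gives a vector field $w_i$. It generates a circle action on the image of the
tube $\{|\phi|<4r\}$ over a neighborhood of the support of $u_i$. The fields $w_i$
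commute with each other by \eqref{sheets}, and with $\xi_\alpha$ on $U^\eta_\alpha$ by
invariance.

Let $\kappa$ be a cut-off function which is $1$ on $[0,1/4]$ and $0$ on
$[1/2,\infty)$. To the fields $\xi_\alpha$, $w_i$ $(i\geq1)$ and $w_0$ we assign
respectively the functions
\begin{equation}\label{functions}
f^\eta_\alpha\,\kappa(g_1+\dots+g_{13}),\qquad g_i\,\kappa(g_0),\qquad g_0 .
\end{equation}
Their maximum has a positive lower bound which is independent of $r$.

We check the hypothesis of Lemma~\ref{correction}. Consider a $\xi_\alpha$-orbit on
which the function assigned to $\xi_\alpha$ is somewhere positive. On it the
$f^\eta_\beta$ and the $g_i$ with $i\geq1$ are constant. Also $g_0=0$ on it, because
$g_0>0$ implies $g_1+\dots+g_{13}\geq1$. Next consider a $w_i$-orbit. It has length
$O(r)$, and by \eqref{sheets} the factors $\beta(|\phi|/r)$ and $\beta_0(|\phi|/r)$ of
either sheet are constant on it. The other factors are Lipschitz uniformly in $r$.
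So the functions \eqref{functions} vary by $O(r)$ on this orbit. For small $r$,
Lemma~\ref{correction} gives a circle system of size $\rho+14$ whose charts cover $Z$.

This system is free. The new charts through a point $x$ belong to at most two
sheets, and those of one sheet have the same vector field near the orbit of $x$. The
function $\phi$ of such a sheet is non-zero at $x$. It has weight one for the circles
of that sheet, and it is invariant under all the other circles through $x$. So if an
element of the torus fixes $x$, then the product of its components for each sheet is
trivial. Near $x$ the element then acts as an element of the old torus which fixes
$x$, and this is the identity near $x$.

On the image of $\{u_0\circ\pi=1,\ r/2\leq|\phi|\leq r\}$ all the functions
\eqref{functions} except $g_0$ vanish. So only the chart of $w_0$ meets this set. It
remains to move $P\times A$ into it.

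By the gradient flow we move $P$ so close to $K$ that $\sigma(P)$ lies in the interior
of $\{u_0=1\}\subset Y$. The normal bundle of $\sigma(P)$ in $Y$ is the kernel of
$d\phi:\R^c\to\C^l$. Since $d\phi$ is close to the identity on $\C^l$, the coordinate
projection identifies this kernel with $\R^{c-2l}$. Take a thin tubular neighborhood
$P\times D^{c-2l}\subset\{u_0=1\}$ with this framing, and multiply it by the disk
$\{|\phi|\leq r\}$. Its image under $p$ is an embedding of $P\times D^c$ in $Z$. Its
framing is homotopic to the given one, again because $d\phi$ is close to the identity
on $\C^l$. By uniqueness of tubular neighborhoods it is isotopic to the given
embedding. On $P\times A$ the field $w_0$ generates the Hopf action. \qed

\section{Examples}

For some manifolds every homeomorphism is tangential. Then we obtain a statement
about all smooth structures.

\begin{corollary}\label{homeo}
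Let $N$ be a closed connected manifold of dimension $n\geq n_0$ with a free circle
action, whose suspension spectrum is a wedge of spheres. Then every smooth manifold
homeomorphic to $N$ has zero minimal volume.
\end{corollary}

\begin{proof}
The homology of $N$ is torsion-free. The map $\pi_i(BO)\to\pi_i(B\mathrm{Top})$ is
injective for all $i$. For $i\equiv0\bmod4$ this holds because the homotopy groups of
$\mathrm{Top}/O$ are finite \cite{KS}. For $i\equiv1,2\bmod8$ it follows from the
injectivity of the $J$-homomorphism \cite{Ad}. Since $BO\to B\mathrm{Top}$ is an
infinite loop map, the splitting of $N$ shows that $[N,BO]\to[N,B\mathrm{Top}]$ is
injective. Hence a homeomorphism is tangential, and Corollary~\ref{invariance}
applies.
\end{proof}

\begin{example}
Corollary~\ref{homeo} applies to $S^{2j+1}\times X$ of dimension at least $n_0$, where
$X$ is obtained from spheres of positive dimension by products and connected sums.
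These include simply connected manifolds, and aspherical ones such as the product of
a circle with orientable surfaces of positive genus. They also include the torus,
which belongs to the class considered in \cite{T}. Our proof does not use that
preprint.
\end{example}

\begin{example}
Let $M$ be stably parallelizable of dimension $n\geq n_0$, with torsion-free homology.
Suppose that $M$ is homotopy equivalent to $S^{2j+1}\times X$ for some space $X$, which
need not be a manifold. A regular fiber $X'$ of $M\to S^{2j+1}$ is stably
parallelizable, and $S^{2j+1}\times X'\to S^{2j+1}\times X\simeq M$ has degree one. So
$\MinVol(M)=0$ by Theorem~\ref{homotopical}.
\end{example}

\begin{example}
Let $N$ be any closed connected manifold of dimension $n\geq n_0$ with a free circle
action, with no condition on homology. If a homotopy equivalence $M\to N$ is normally
bordant to the identity, then $\MinVol(M)=0$ by Theorem~\ref{atlas}. For a homotopy
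sphere $\Sigma$ we have $\MinVol(N\#\Sigma)=0$ by Theorem~\ref{complex}. Indeed,
$\Sigma$ can be stably framed \cite{KM}, and framed manifolds of positive dimension
are zero in $\pi_*MU$.
\end{example}

\section{Comments}

We end with what the argument leaves open.
\begin{enumerate}
\item Dimension:
The value of $n_0$ given by our proof is very large, and we have not tried to reduce
it. We do not know whether Theorem~\ref{homotopical} holds for all $n\geq5$.
\item Torsion and tangent bundles:
If the homology has torsion, the hypothesis of Theorem~\ref{complex} has to be
checked separately. Homeomorphisms which are not tangential are not covered.
\item General structures:
Lemma~\ref{isolation} uses one normal direction for each chart, and it uses
freeness. It does not apply to an arbitrary polarized $\mathcal F$-structure.
\item Simply connected manifolds:
Paternain and Petean raised the possibility that every simply connected manifold of
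odd dimension at least five has a polarized $\mathcal F$-structure \cite{PP}. We do
not decide this. In large dimensions Theorem~\ref{atlas} gives a sufficient
condition which involves only the class of $M$ in $\Omega_n(M,TM)$.
\end{enumerate}

\appendix

\section{Correction of cut-off functions}

We prove Lemma~\ref{correction} by treating the circles one at a time. Assume its
hypothesis. Assume also that $\xi_\alpha f_\beta=0$ on $\{f_\alpha>0\}$ for all
$\alpha<j$ and all $\beta$. We shall arrange the same for $\alpha\leq j$, with
$3\delta$ in place of $\delta$. The functions will change by at most $6\delta$, and the
sets $\{f_\alpha>0\}$ will only shrink.

Let $\bar f_\beta$ be the average of $f_\beta$ over the $j$-th circle. It is defined on
$G_j$. Take a cut-off function $\kappa$ which is $0$ on $[0,2\delta]$ and $1$ on
$[3\delta,\infty)$, and put
$$
h_\beta=f_\beta+\kappa(\bar f_j)(\bar f_\beta-f_\beta).
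$$
The second term is supported in the compact subset $\{f_j\geq\delta\}$ of $G_j$. Hence
$h_\beta$ is a smooth function on the whole manifold, and
$|h_\beta-f_\beta|\leq\delta$. It is $\xi_j$-invariant on $\{\bar f_j>3\delta\}$.

Let $\alpha<j$ and $f_\alpha(x)>\delta$. We claim that $\xi_\alpha h_\beta=0$ at $x$. If
$x\notin G_j$ or $\bar f_j(x)\leq\delta$, then $h_\beta=f_\beta$ near $x$, and the claim
is clear. Otherwise the $\xi_j$-orbit of $x$ lies in $\{f_\alpha>0\}\cap\{f_j>0\}$. The
flow of $\xi_\alpha$ preserves this set, and it preserves $\xi_j$ and all the $f_\beta$
there. So it preserves the averages at $x$, which proves the claim.

Finally take a smooth $1$-Lipschitz function $\psi\geq0$ which vanishes on
$[0,4\delta]$ and satisfies $s-5\delta\leq\psi(s)\leq s$. Replace $f_\beta$ by
$\psi\circ h_\beta$. Where $\psi\circ h_\alpha>0$ we have $f_\alpha>3\delta$, and for
$\alpha=j$ we also have $\bar f_j>3\delta$. So the new functions have the required
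invariance for $\alpha\leq j$. They vary by at most $3\delta$ on the relevant orbits of
the other circles. After $\rho$ such steps we obtain a circle system. \qed

\end{document}
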